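\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mydef}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\risk}{\mathcal{R}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Why are Block Graphons Hard to Estimate?]{Why are Block Graphons Hard to Estimate?\\ A Short Proof of the Sharp Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-block graphon describes a random network whose nodes come in $k$ types. McMillan and Smith gave a three-term lower bound on the $\delta_2$ error of estimating such a graphon, with values at most $\rho$, from a network on $n$ nodes. They prove one term and obtain the other two from theorems of Klopp, Tsybakov and Verzelen and of Neeman and Netrapalli. We give a short proof of all three terms that uses only the Cauchy--Schwarz inequality, the size of a Hamming ball and linear algebra modulo $2$. The proof also improves their factor $\log(\min(k,\rho n+2))$ to $\log k$, so the bound matches the known upper bound for all $2\le k\le n$ and $0<\rho\le1$.
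\end{abstract}

\maketitle

\section{Introduction}

In a stochastic block model, every node of a network has one of $k$ hidden types, and the chance that two nodes are joined depends only on their types. A statistician who wants to learn the model from one network faces three obstacles. The nodes are only a sample, so the proportions of the types are uncertain. There are about $k^2/2$ connection probabilities to learn. Finally, a weak structure may be invisible because the types are hidden.

The lower bound of McMillan and Smith \cite{MS} has one term for each obstacle. Each term has had its own machinery, and the full argument is spread over several papers. Here we derive all three from one application of the Cauchy--Schwarz inequality, with constants that do not depend on the number of types or on the sparsity.

\subsection{Graphons}

\begin{mydef}[Graphons and $W$-random graphs]
A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. It is \emph{$\rho$-bounded} if $W\le\rho$. To sample the graph $G_n(W)$ on $[n]=\{1,\dots,n\}$, draw independent uniform labels $x_1,\dots,x_n\in[0,1]$, and then join each pair $i<j$ independently with probability $W(x_i,x_j)$. We write $P_W$ for the law of this graph.
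\end{mydef}

Rearranging the labels does not change $P_W$, so error is measured by
\[
\delta_2(W,W')=\inf_\phi\|W^\phi-W'\|_2,\qquad W^\phi(x,y)=W(\phi(x),\phi(y)),
\]
where $\phi$ runs over the measure-preserving maps of $[0,1]$. This distance is symmetric and satisfies the triangle inequality \cite{Lovasz}.

\begin{mydef}[$k$-block graphons]
A graphon is a \emph{$k$-block graphon} if $[0,1]$ can be split into at most $k$ measurable sets, its \emph{blocks}, so that the graphon is constant on each product of two blocks.
\end{mydef}

For a symmetric $k\times k$ matrix $A$, let $W[A]$ be the function with value $A_{ab}$ on $I_a\times I_b$, where $I_1,\dots,I_k$ split $[0,1]$ into equal intervals. Logarithms are natural, $\Ham$ is the Hamming distance, and all implied constants are absolute.

\subsection{Main result}

The minimax risk is
\[
\risk=\inf_{\hat W}\sup_W\underset{G\sim P_W}{\E}\big[\delta_2(\hat W(G),W)\big],
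\]
where $\hat W$ runs over all maps from graphs on $[n]$ to graphons, and $W$ over all $k$-block, $\rho$-bounded graphons.

\begin{thm}\label{main}
For all integers $2\le k\le n$ and all $0<\rho\le1$,
\[
\risk\ge\Omega\left(\min\left(\rho,\ \rho\sqrt[4]{\frac kn}+\sqrt{\frac{\rho k^2}{n^2}}+\sqrt{\frac{\rho\log k}{n}}\right)\right).
\]
\end{thm}

The main theorem of McMillan and Smith \cite[Theorem 3]{MS} is this statement with $\log(\min(k,\rho n+2))$ in place of $\log k$, so it follows at once. Theorem \ref{main} matches the upper bound of Klopp, Tsybakov and Verzelen \cite[Corollary 3.3 and the display after it]{KTV}. Together they show that error $o(\rho)$ is attainable exactly when $k^2/n^2+(\log k)/n=o(\rho)$.

It is enough to prove the three bounds
\begin{align}
\risk&\ge\Omega\big(\rho\sqrt[4]{k/n}\big),\label{sizes}\\
\risk&\ge\Omega\big(\min\big(\rho,\sqrt{\rho k^2/n^2}\big)\big),\label{entries}\\
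\risk&\ge\Omega\big(\min\big(\rho,\sqrt{\rho(\log k)/n}\big)\big),\label{hidden}
\end{align}
because $x\mapsto\min(\rho,x)$ is subadditive on $[0,\infty)$. Sections \ref{metric} and \ref{mainproof} prove \eqref{sizes} and \eqref{entries}, and Section \ref{extra} proves \eqref{hidden}.

\subsection{Techniques: Sampling Blocks and Counting by Rank}

We never construct a packing in $\delta_2$. We only need families in which each graphon is close to few of the others. Suppose that a map $\phi$ nearly carries a known graphon to an unknown one. We sample one point from each of $m$ blocks and record the blocks to which $\phi$ sends these points. The record has at most $k^m$ possible values, and some value lets us guess three quarters of the bits describing the unknown graphon. We then use Hoeffding's bound \cite{Hoeffding}:
\begin{equation}\label{ball}
\text{a Hamming ball of radius $N/4$ holds at most $e^{-N/8}2^N$ binary words of length $N$.}
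\end{equation}
This one device deals with the infimum over $\phi$ in both \eqref{sizes} and \eqref{entries}.

For \eqref{hidden} we compare a constant graphon with a perturbation of it whose signs come from a bilinear form modulo $2$. The distance between the two is immediate. The second moment of their likelihood ratio is a sum over graphs with even degrees, each discounted exponentially in its rank. A graph of rank $r$ is determined by the neighborhoods of $r$ vertices, and this bounds the sum by a geometric series.

\subsection{Related work}

The bound \eqref{sizes} is due to Klopp, Tsybakov and Verzelen \cite[Proposition 3.4]{KTV}. They build a special connection matrix, perturb the block sizes, prove that a large subfamily is pairwise separated, and apply Fano's lemma. We take from them the idea of perturbing the sizes and of bounding the divergence through the hidden types. Our bipartite layout is close to the one that Klopp and Verzelen \cite{KV} use for the cut distance. Their matrix needs almost orthogonal rows and a further condition on permutations of its columns. Ours only needs rows that are far apart.

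The bound \eqref{entries} was found independently in \cite{MS} and \cite{KTV}, following the work of Gao, Lu and Zhou \cite{GLZ} on estimating the matrix of edge probabilities. We use the sign matrices of \cite{MS}. Sampling replaces the Birkhoff decomposition, the auxiliary metric and the random packing used there.

The case $k=2$ of \eqref{hidden} is in \cite{KTV}, and our two-point comparison extends theirs. The logarithmic term in \cite{MS} comes from the contiguity theorem of Neeman and Netrapalli \cite{NN}, in the form given in \cite{BMNN}. That theorem is asymptotic. Its proof uses a conditioned second moment, small subgraph conditioning, and an inequality of Achlioptas and Naor \cite{AN} for doubly stochastic matrices. Section \ref{extra} needs none of these. The rate with $\log k$ is quoted in \cite{BCSZ}, where the resulting corollary assumes $\rho n\ge k-2$. We know of no earlier proof that covers all $\rho$.

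Several of our tools are standard. Lemma \ref{cs} is a form of the $\chi^2$ analogue of Fano's lemma \cite{Guntuboyina}. Lemma \ref{expansion} is the usual expansion of a second moment in signed subgraph densities; see, for example, \cite{HS}. Forms over $\F_2$ were used to control subgraph densities by Thomason \cite{Thomason}, and algebraically defined models are compared with Erd\H{o}s--R\'enyi graphs in \cite{BB}. Golovnev, Regev and Weinstein \cite{GRW} count sparse matrices of low rank through their row and column bases, as we do in Lemma \ref{count}. We prove each of these lemmas in the form we need.

\section{Lower Bounds for the $\delta_2$ Metric}\label{metric}

Call a finite family of graphons $(W_s)_{s\in S}$ \emph{$(\Delta,\beta)$-spread} if, for every $s'\in S$, at most $\beta|S|$ indices $s$ satisfy $\delta_2(W_{s'},W_s)<\Delta$. Our first family varies the connection probabilities.

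\begin{lem}\label{entryfamily}
Let $N=\binom k2$ and $0<\eta\le1$. Regard $s\in\{\pm1\}^N$ as a symmetric $k\times k$ matrix with unit diagonal. The graphons $W_s=\frac\rho2(1+\eta W[s])$ form a $(\rho\eta/4,\ k^ke^{-N/8})$-spread family.
\end{lem}

\begin{proof}
Fix $s'$. Each of the $k^k$ maps $\sigma:[k]\to[k]$ gives a guess $g=(s'_{\sigma(a)\sigma(b)})_{a<b}$. Suppose that $\|W_{s'}^\phi-W_s\|_2<\rho\eta/4$. Draw independent uniform points $y_a\in I_a$, and let $\sigma(a)$ be the index of the block containing $\phi(y_a)$. For $a\ne b$ the pair $(y_a,y_b)$ is uniform on $I_a\times I_b$, so
\[
\frac{2(\rho\eta)^2}{k^2}\,\E[\Ham(g,s)]\le\|W_{s'}^\phi-W_s\|_2^2<\frac{(\rho\eta)^2}{16}.
\]
Hence $s$ is within distance $k^2/32\le N/4$ of some guess. Now apply \eqref{ball}.
\end{proof}

Our second family varies the block sizes. Put $N=\lfloor k/4\rfloor$ and $m=\lceil8\log k\rceil$, and suppose $k$ is large enough that $m+2N\le k$. Choose words $c_{-N},\dots,c_N\in\{0,1\}^m$ at pairwise distance more than $m/4$, with $c_0=0$. By \eqref{ball} they can be chosen greedily, since $2N<e^{m/8}$.

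Let $0<\epsilon<1$ and $s\in\{\pm1\}^N$. Split $[0,\frac12)$ into equal intervals $J_1,\dots,J_m$, and set $z_s=0$ there. Split $[\frac12,1]$ into $2N$ intervals on which $z_s$ takes the values $\pm1,\dots,\pm N$, so that
\[
\{z_s=\pm a\}\text{ has length }\frac{1\pm\epsilon s_a}{4N}\qquad(a\in[N]).
\]
Define a $k$-block, $\rho$-bounded graphon by setting $W_s=0$ on $[\frac12,1]^2$ and
\begin{equation}\label{code}
W_s(x,y)=W_s(y,x)=\rho\,c_{z_s(x)}(j)\qquad(x\in[0,1],\ y\in J_j).
\end{equation}
This is consistent on $[0,\frac12)^2$ because $c_0=0$.

\begin{lem}\label{sizefamily}
The graphons \eqref{code} form a $(\rho\sqrt\epsilon/16,\ k^me^{-N/8})$-spread family.
\end{lem}

\begin{proof}
Fix $s'$. Any points $y'_1,\dots,y'_m\in[0,1]$ give a guess $g\in\{\pm1\}^N$ as follows. For $x\in[0,1]$, read the word $u(x)=(W_{s'}(x,y'_j)/\rho)_{j\in[m]}$, and let $z(x)$ be the least index of a nearest codeword. Let $\pi$ be the law of $z(x)$ for uniform $x$. Put $g_a=1$ if $\pi(a)\ge\pi(-a)$, and $g_a=-1$ otherwise. The guess depends only on which blocks of $W_{s'}$ contain the $y'_j$, so there are at most $k^m$ guesses.

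Suppose that $\|W_{s'}^\phi-W_s\|_2<\rho\sqrt\epsilon/16$. Draw uniform points $y_j\in J_j$ and take $y'_j=\phi(y_j)$. Then
\[
\frac{\rho^2}{2m}\,\E\int_0^1\Ham\big(u(\phi(x)),c_{z_s(x)}\big)\,dx\le\|W_{s'}^\phi-W_s\|_2^2<\frac{\rho^2\epsilon}{256}.
\]
Fix a draw for which the integral is less than $m\epsilon/128$. Wherever $z(\phi(x))\ne z_s(x)$ the integrand exceeds $m/8$, so this happens on a set of measure less than $\epsilon/16$. Let $\pi_s$ be the law of $z_s$. Since $z\circ\phi$ has law $\pi$,
\[
\sum_{a=-N}^N|\pi(a)-\pi_s(a)|<\epsilon/8.
\]
Now $\pi_s(a)-\pi_s(-a)=\epsilon s_a/(2N)$. So if $g_a\ne s_a$, the terms $\pm a$ contribute at least $\epsilon/(2N)$ to this sum. Hence $\Ham(g,s)<N/4$, and \eqref{ball} applies again.
\end{proof}

\section{Proof of Main Theorem}\label{mainproof}

For distributions $P$ and $Q$ on a finite set, let $M(P,Q)=\sum_GP(G)^2/Q(G)$, with $0/0=0$. This is one plus the $\chi^2$ divergence. Spread families give lower bounds through the next lemma.

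\begin{lem}\label{cs}
Let $(W_s)_{s\in S}$ be a $(\Delta,\beta)$-spread family of $k$-block, $\rho$-bounded graphons. Let $Q$ be a distribution on graphs, and let $\bar M$ be the average of $M(P_{W_s},Q)$ over $s$. Then
\[
\risk\ge\frac\Delta2\Big(1-\sqrt{\beta\bar M}\Big).
\]
\end{lem}

\begin{proof}
Given an estimator, let $T$ be the set of pairs $(s,G)$ with $\delta_2(\hat W(G),W_s)<\Delta/2$. By the triangle inequality, each $G$ occurs in at most $\beta|S|$ of them. Draw $s$ uniformly and then $G\sim P_{W_s}$. By Cauchy--Schwarz,
\[
\Pr(T)=\frac1{|S|}\sum_{(s,G)\in T}P_{W_s}(G)\le\Big(\frac1{|S|}\sum_{(s,G)\in T}Q(G)\Big)^{1/2}\bar M^{1/2}\le\sqrt{\beta\bar M}.
\]
Outside $T$ the error is at least $\Delta/2$.
\end{proof}

We next bound $M$ for perturbations of a constant graphon. Identify a graph $F$ on $[n]$ with its edge set. For a symmetric function $f$, write $t(F,f)=\E\prod_{ij\in F}f(x_i,x_j)$, where $x$ is uniform on $[0,1]^n$.

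\begin{lem}\label{expansion}
Let $f:[0,1]^2\to\{\pm1\}$ be symmetric and measurable, let $0<\eta\le1$, and let $W=\frac\rho2(1+\eta f)$. Then, summing over all graphs $F$ on $[n]$,
\[
M(P_W,P_{\rho/2})\le\sum_F(\rho\eta^2)^{|F|}\,t(F,f)^2\le e^{\rho\eta^2n^2/2}.
\]
\end{lem}

\begin{proof}
Put $p=\rho/2$. Write $P_W(G)^2$ as an average over two independent label vectors $x,x'$. Given these, the sum over $G$ factors over the pairs $i<j$. With $w=W(x_i,x_j)$ and $w'=W(x'_i,x'_j)$, the factor is
\[
\frac{ww'}p+\frac{(1-w)(1-w')}{1-p}=1+\frac{p\eta^2}{1-p}f(x_i,x_j)f(x'_i,x'_j).
\]
Expanding the product and averaging gives $M(P_W,P_p)=\sum_F\big(\frac{p\eta^2}{1-p}\big)^{|F|}t(F,f)^2$. The first inequality follows from $p/(1-p)\le\rho$. Since $|t(F,f)|\le1$, the sum in the lemma is at most $(1+\rho\eta^2)^{\binom n2}$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
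The bound \eqref{hidden} is Proposition \ref{logterm} below. For the other two, let $k_0$ be a sufficiently large absolute constant.

\smallskip
\emph{Proof of \eqref{entries}.} If $k<k_0$, then $k^2/n^2\le k_0/n$, so \eqref{hidden} implies \eqref{entries}. If $k\ge k_0$, take the family of Lemma \ref{entryfamily} with $\eta^2=\min(1,N/(8\rho n^2))$, and take $Q=P_{\rho/2}$. Lemma \ref{expansion} gives $\bar M\le e^{N/16}$. As $N=\binom k2$, we have $\beta\bar M\le k^ke^{-N/16}\le\frac14$. Lemma \ref{cs} gives $\risk\ge\rho\eta/16$, which is \eqref{entries}.

\smallskip
\emph{Proof of \eqref{sizes}.} If $k\ge k_0$, take the family of Lemma \ref{sizefamily} with $\epsilon^2=N/(8n)$. Let $\nu_s$ be the law of the list $\ell$ of blocks containing $x_1,\dots,x_n$. Let $Q$ and $\nu$ be the laws of the graph and of this list when $\epsilon$ is replaced by $0$. The conditional law $\kappa(G\mid\ell)$ of the graph depends on neither $s$ nor $\epsilon$. By Cauchy--Schwarz,
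\[
P_{W_s}(G)^2=\Big(\sum_\ell\nu_s(\ell)\kappa(G\mid\ell)\Big)^2\le Q(G)\sum_\ell\frac{\nu_s(\ell)^2}{\nu(\ell)}\kappa(G\mid\ell).
\]
Therefore $M(P_{W_s},Q)\le M(\nu_s,\nu)=(1+\epsilon^2/2)^n\le e^{N/16}$. As $N=\lfloor k/4\rfloor$ and $m=O(\log k)$, we have $\beta\bar M\le k^me^{-N/16}\le\frac14$. Lemma \ref{cs} gives $\risk\ge\rho\sqrt\epsilon/64$, which is \eqref{sizes}.

If $k<k_0$, put $\epsilon^2=1/(4n)$. Let $W_\pm$ be the two-block graphons equal to $\rho$ on $[0,\frac{1\pm\epsilon}2]^2$ and to $0$ elsewhere. The areas of their supports differ by $\epsilon$, so they form a $(\rho\sqrt\epsilon,\frac12)$-spread family. The same comparison with $\epsilon=0$ gives $\bar M\le(1+\epsilon^2)^n<\frac32$. Thus $\risk\ge\Omega(\rho n^{-1/4})$, which is \eqref{sizes} for $k<k_0$.
\end{proof}

\section{Appendix: The Logarithmic Term}\label{extra}

It remains to prove \eqref{hidden}. We use Lemmas \ref{cs} and \ref{expansion} and one counting lemma.

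\begin{prop}\label{logterm}
For $2\le k\le n$ and $0<\rho\le1$, we have $\risk\ge\Omega\big(\min\big(\rho,\sqrt{\rho(\log k)/n}\big)\big)$.
\end{prop}

Call a graph \emph{even} if all its degrees are even. Its \emph{rank} is the rank of its adjacency matrix over $\F_2$.

\begin{lem}\label{count}
For $0<\theta\le1$ and $r\ge1$, the sum of $\theta^{|F|}$ over the even graphs $F$ on $[n]$ of rank $r$ is at most $(e^{15n\theta}/4)^r$.
\end{lem}

\begin{proof}
Let $F$ be such a graph, with adjacency matrix $A$. Let $V$ be its set of non-isolated vertices, and let $v=|V|$. These vertices have degree at least $2$, so $|F|\ge v$. Choose $r$ vertices $B\subseteq V$ whose rows form a basis of the row space, and let $F_B$ be the set of edges meeting $B$.

The pair $(B,F_B)$ determines $F$. Indeed, it determines the row space and, by symmetry, the $B$-coordinates of every row. These coordinates determine a vector of the row space: if $\xi^\top A$ vanishes on $B$, then $\xi$ is orthogonal to a spanning set of columns, so $\xi^\top A=0$.

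Put $\tau=\max(\theta,1/r)\le1$. Since $\theta/\tau\le\min(1,r\theta)$,
\[
\theta^{|F|}=(\theta/\tau)^{|F|}\tau^{|F|}\le(r\theta)^v\tau^{|F_B|}.
\]
Given $V$ and $B$, the edges of $F_B$ are chosen from at most $rv$ pairs. So the sum of $\tau^{|F_B|}$ over all choices is at most $(1+\tau)^{rv}\le e^{v+rn\theta}$. The number of pairs $(V,B)$ with $|V|=v$ is $\binom nv\binom vr\le\frac{n^v}{v!}\cdot\frac{5^v}{4^r}$. The sum in the lemma is therefore at most
\[
\frac{e^{rn\theta}}{4^r}\sum_{v\ge0}\frac{(5e\,rn\theta)^v}{v!}=\Big(\frac{e^{(1+5e)n\theta}}4\Big)^r,
\]
and $1+5e<15$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{logterm}]
Let $d\ge0$ be the largest integer for which $K=2\cdot4^d\le k$. Then $k<4K\le K^3$. Split $[0,1]$ into $K$ equal blocks indexed by $(a,u,w)\in\F_2\times\F_2^d\times\F_2^d$. On the product of the blocks $(a,u,w)$ and $(a',u',w')$, set
\[
f=(-1)^{a+a'+u\cdot w'+u'\cdot w}.
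\]
If $F$ has adjacency matrix $A$ and $x_i$ lies in the block $(a_i,u_i,w_i)$, then
\[
\prod_{ij\in F}f(x_i,x_j)=(-1)^{\sum_ia_i\deg(i)+\sum_iu_i\cdot\sum_jA_{ij}w_j}.
\]
Averaging over the $a_i$ and $u_i$ gives $1$ if $F$ is even and $\sum_jA_{ij}w_j=0$ for all $i$, and gives $0$ otherwise. Averaging over the $w_j$ then shows that $t(F,f)=2^{-d\rank F}$ for even $F$, and $t(F,f)=0$ for all other $F$.

Put $\eta^2=\min(1,(\log K)/(15\rho n))$ and $W=\frac\rho2(1+\eta f)$. Then $\theta=\rho\eta^2$ satisfies $\theta\le1$ and $e^{15n\theta}\le K$. Only the empty graph has rank $0$, so Lemmas \ref{expansion} and \ref{count} give
\[
M(P_W,P_{\rho/2})\le1+\sum_{r\ge1}4^{-dr}(K/4)^r=\sum_{r\ge0}2^{-r}=2.
\]
Since $|W-\rho/2|=\rho\eta/2$ everywhere, $W$ and the constant graphon $\rho/2$ form a $(\rho\eta/2,\frac12)$-spread family. With $Q=P_{\rho/2}$ we have $\bar M\le\frac32$, and Lemma \ref{cs} yields
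\[
\risk\ge\frac{\rho\eta}4\Big(1-\frac{\sqrt3}2\Big)\ge\frac1{30}\min\left(\rho,\sqrt{\frac{\rho\log k}{45n}}\right).\qedhere
\]
\end{proof}

\end{document}
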